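\documentclass[draftcls,onecolumn,11pt]{IEEEtran}
\usepackage{cite}
\usepackage{amssymb,amsmath}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\EE}{{\mathbb{E}}}
\newcommand{\T}{{\mathrm{T}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\II}{{\mathcal I}}
\newcommand{\Gi}{{\bf G}^{(i)}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Short Proof of the Central Limit Theorem for the SINR
at the LMMSE Estimator Output}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Signal to Interference plus Noise Ratio (SINR) of the Linear Minimum Mean
Squared Error (LMMSE) estimator is a quadratic form in the resolvent of a Gram
matrix. Kammoun, Kharouf, Hachem and Najim proved that it has Gaussian
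fluctuations when the channel is a large matrix with independent entries and a
general variance profile. This paper gives a short proof of their theorem that
quotes no result of random matrix theory. One block inversion formula yields
both the centering and the variance, and a Taylor expansion yields the Gaussian
law. The argument also gives a rate of convergence, and shows that four moments
suffice for the limit theorem where eight were assumed.
\end{abstract}

\begin{IEEEkeywords}
Central Limit Theorem, LMMSE, Random Matrix Theory, SINR, Stein's Method,
Variance Profile.
\end{IEEEkeywords}

\section{Introduction}

A receiver observes ${\bf r}={\bs\Sigma}{\bf s}+{\bf n}\in\CC^N$, where
${\bf s}=[s_0,\ldots,s_K]^\T$ holds uncorrelated symbols of unit power and
${\bf n}$ is a white noise of variance $\rho>0$. Write
${\bs\Sigma}=[{\bf y}\ {\bf Y}]$, with ${\bf y}$ the column that carries $s_0$.
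The LMMSE estimator of $s_0$ achieves the SINR
\[
\beta_K={\bf y}^*{\bf Q}{\bf y},\qquad
{\bf Q}=({\bf Y}{\bf Y}^*+\rho{\bf I}_N)^{-1}.
\]
We take a random channel of the form
\begin{equation}\label{eq-model}
\Sigma_{nk}=\frac{\sigma_{nk}}{\sqrt K}\,W_{nk},
\qquad 1\le n\le N,\quad 0\le k\le K,
\end{equation}
with i.i.d.\ variables $W_{nk}$ and real deterministic weights
$\sigma_{nk}=\sigma_{nk}(K)$. The notation $K\to\infty$ always includes the
condition $0<\liminf K/N\le\limsup K/N<\infty$.

Kammoun, Kharouf, Hachem and Najim \cite[Theorem 3]{KKHN} proved the Central
Limit Theorem (CLT)
$\sqrt K(\beta_K-\overline\beta_K)/\Theta_K\to{\cal N}(0,1)$, with explicit
deterministic sequences $\overline\beta_K$ and $\Theta_K$ that need not
converge. Our purpose is to prove this theorem, in the same generality, by a
short and self-contained argument.

\subsection*{Applicative contexts.}
Model \eqref{eq-model} covers CDMA on flat fading channels, MC-CDMA on frequency
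selective channels, and multi-antenna links whose covariance matrices share an
eigenbasis. In these settings the CLT approximates the outage probability.
Details and simulations can be found in \cite{KKHN}.

\subsection*{About the literature.}
The CLT is due to Tse and Zeitouni \cite{TZ} for i.i.d.\ entries, and to Pan,
Guo and Zhou \cite{PGZ} for CDMA with unequal powers. For a general profile, the
only proof we know is that of \cite{KKHN}. Following \cite{BGK}, it uses the
martingale CLT and a Schatten norm inequality for triangular truncation, along
with Burkholder's inequality. It identifies the variance through a long
resolvent expansion. It also imports three substantial results from
\cite{HLN08}: a variance bound for traces of ${\bf Q}$, a bound on the bias of
${\bf Q}$, and the uniform invertibility of the matrix ${\bf I}-{\bf A}$ that
appears in $\Theta_K$. We do without the former tools, and we prove the
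versions of the three imported results that are needed.

More recently, quantitative deterministic equivalents for one and two
resolvents were obtained by Louart \cite{Lou} for general independent real
columns, and by Stark and D\"ornemann \cite{SD} for a common covariance. These
results, which we do not use, are closely related to our Steps 2 and 3.

\subsection*{Principle of the approach.}
We embed ${\bf Y}$ in a matrix of size $N+K$, in which rows and columns play the
same role. Deleting one index gives three exact identities, all in terms of the
same two quadratic forms. The first controls the bias of the resolvent, the
second its fluctuations, and the third is the linear system for $\Theta_K^2$.
The stability of that system can be read from the fixed point equation.

The ingredients have precedents, and our contribution is their arrangement. The
embedding and the matrix ${\bf F}$ below come from the theory of the quadratic
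vector equation \cite{AjEK,AlEK}. Linear systems for products of two resolvents
appear in \cite{KKHN} and in \cite{EKYY}. Lemma~\ref{lm-stab} is a quantitative
form of the largest ratio argument familiar in power control \cite{Yates}. The
variance bound of Step 2 follows the leave-one-out technique of
\cite{BS,HLN08}. Step 4 is the method of Stein \cite{Stein} and Tikhomirov
\cite{Tik}; see \cite{Cha,DE} for Stein's method applied to quadratic forms.

\subsection*{Paper organization.}
Section \ref{sec-first} defines the deterministic approximation and Section
\ref{sec-clt} states the CLT. The whole proof is in Section \ref{sec-proof}.
The Appendix justifies three complements, on which the proof does not depend.

\subsection*{Notations.}
We write $\|\cdot\|$ for the Euclidean and spectral norms, and
$\|\cdot\|_\infty$ for the maximum norm of a vector. The constants
$c,C\in(0,\infty)$ may change at each occurrence. They depend only on $\rho$, on
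the bound $\sigma_{\max}$ below, on $\sup N/K$ and on the law of $W_{10}$.
The symbol $\OO(\varepsilon)$ denotes a quantity of modulus at most
$C\varepsilon$, and $\OO_2(\varepsilon)$ a random variable of $L^2$ norm at most
$C\varepsilon$. Both bounds are thus uniform in all indices.

\section{First Order Results: The SINR Deterministic Approximation}
\label{sec-first}

Put ${\bf D}_k=\diag(\sigma_{1k}^2,\ldots,\sigma_{Nk}^2)$ for $0\le k\le K$, and
$\kappa=\EE|W_{10}|^4$. The assumptions are those of \cite{KKHN}.
\begin{itemize}
\item[{\bf A1}] The $W_{nk}$ are complex and i.i.d., with
$\EE W_{10}=\EE W_{10}^2=0$, $\EE|W_{10}|^2=1$ and $\EE|W_{10}|^8<\infty$.
\item[{\bf A2}] $|\sigma_{nk}(K)|\le\sigma_{\max}<\infty$ for all $n,k,K$.
\item[{\bf A3}] $\liminf_K\min_{0\le k\le K}\frac1K\tr{\bf D}_k>0$.
\item[{\bf A4}] Either $\kappa>1$, or
$\liminf_K\frac1{K^2}\tr\big({\bf D}_0\sum_{k=1}^K{\bf D}_k\big)>0$.
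\end{itemize}

Let $\II$ be the disjoint union of the $N$ row indices and the $K$ column
indices of ${\bf Y}$. The letter $n$ denotes a row, $k$ a column, and $i,j$
arbitrary elements of $\II$. Set
\[
\rho_n=\rho,\qquad \rho_k=1,\qquad S_{nk}=S_{kn}=\sigma_{nk}^2/K,
\]
and $S_{ij}=0$ if $i,j$ are two rows or two columns. Under {\bf A2},
$S_{ij}\le C/K$ and $\sum_jS_{ij}\le C$. Consider the system
\begin{equation}\label{eq-system}
\Phi_i({\bf m})=1\quad(i\in\II),\qquad\text{where}\quad
\Phi_i({\bf p})=p_i\Big(\rho_i+\sum_jS_{ij}p_j\Big).
\end{equation}
It has exactly one solution ${\bf m}$ with positive entries. Existence is
Brouwer's theorem for the map ${\bf p}\mapsto(1/(\rho_i+\sum_jS_{ij}p_j))_i$ on
$\prod_i[0,1/\rho_i]$, and uniqueness follows from Lemma \ref{lm-stab} below.
Equation \eqref{eq-system} gives $m_i\le1/\rho_i$, and in turn
\begin{equation}\label{eq-m}
c\le m_i\le C .
\end{equation}
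Define
\[
{\bf T}=\diag(m_n;\ 1\le n\le N),\qquad
\overline\beta_K=\frac1K\tr{\bf D}_0{\bf T}.
\]
With $m_n=t_n(-\rho)$ and $m_k=\rho\,\tilde t_k(-\rho)$, \eqref{eq-system} is
the system of \cite[Theorem 2.4]{HLN07} and \cite[Theorem 1]{KKHN} at
$z=-\rho$. Hence ${\bf T}$ is the matrix denoted there by ${\bf T}(-\rho)$.

The following estimates are known \cite{HLN08,KKHN}. We prove them in Step 2 of
Section \ref{sec-proof}.

\begin{proposition}\label{prop-first}
Under {\bf A1} and {\bf A2},
\[
\tr{\bf D}_0({\bf Q}-{\bf T})=\OO_2(1)\qquad\text{and}\qquad
Q_{nn}=m_n+\OO_2(K^{-1/2}).
\]
\end{proposition}

\section{Second Order Results: The Central Limit Theorem}
\label{sec-clt}

\begin{theorem}[{\cite[Theorem 3]{KKHN}}]\label{th-clt}
Define the $K\times K$ matrices ${\bf A}$, ${\bs\Delta}$ and the $K\times1$
vector ${\bf g}$ by
\[
{\bs\Delta}=\diag\Big(\big(1+\tfrac1K\tr{\bf D}_k{\bf T}\big)^2\Big),\qquad
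A_{\ell k}=\frac{\tr{\bf D}_\ell{\bf D}_k{\bf T}^2}{K^2\Delta_{\ell\ell}},
\qquad g_k=\frac1K\tr{\bf D}_0{\bf D}_k{\bf T}^2 .
\]
\begin{enumerate}
\item Assume {\bf A2}--{\bf A4}, with $1\le\kappa<\infty$. Then
${\bf I}_K-{\bf A}$ is invertible, and
\[
\Theta_K^2=\frac1K{\bf g}^\T({\bf I}_K-{\bf A})^{-1}{\bs\Delta}^{-1}{\bf g}
+\frac{\kappa-1}K\tr{\bf D}_0^2{\bf T}^2
\]
satisfies $0<\liminf_K\Theta_K^2\le\limsup_K\Theta_K^2<\infty$.
\item If {\bf A1} holds as well, then
\[
\frac{\sqrt K}{\Theta_K}\,(\beta_K-\overline\beta_K)
\xrightarrow[K\to\infty]{}{\cal N}(0,1)\quad\text{in distribution.}
\]
\end{enumerate}
\end{theorem}

\begin{remark}[Rates]\label{rem-rate}
The proof also gives
$K\,\EE(\beta_K-\overline\beta_K)^2=\Theta_K^2+\OO(K^{-1/2})$, and convergence
in Part 2 at speed $K^{-1/2}$ in the Wasserstein-1 distance.
\end{remark}

\begin{remark}[Moments]\label{rem-moments}
The proof uses six moments. After a small change, Part 2 holds under the sole
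moment condition $\kappa<\infty$, which is needed to define $\Theta_K$. An
extension to $4+\varepsilon$ moments was indicated in \cite[Remark 1]{KKHN}.
\end{remark}

\begin{remark}[The separable case]\label{rem-sep}
If $\sigma_{nk}^2=d_n\tilde d_k$, set $\gamma=\frac1K\sum_nd_n^2t_n^2$ and
$\tilde\gamma=\frac1K\sum_{k\ge1}\tilde d_k^2\tilde t_k^2$, at $z=-\rho$. One
recovers the variance of \cite[Corollary 1]{KKHN}:
\[
\Theta_K^2=\tilde d_0^2\,\gamma
\Big(\frac{\rho^2\gamma\tilde\gamma}{1-\rho^2\gamma\tilde\gamma}+\kappa-1\Big).
\]
\end{remark}

\section{Proof of Theorem \ref{th-clt}}
\label{sec-proof}

\subsection{Preliminaries}

We quote two textbook results. One is L\'evy's continuity theorem. The other is
the Efron--Stein inequality \cite[Theorem 3.1]{BLM}: if $Z$ is a square
integrable function of independent vectors ${\bf y}_1,\ldots,{\bf y}_K$, and
$Z_k$ is a square integrable function of all of them except ${\bf y}_k$, then
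$\EE|Z-\EE Z|^2\le\sum_k\EE|Z-Z_k|^2$. We also need two elementary lemmas.

\begin{lemma}\label{lm-quad}
Let ${\bf x}$ have independent entries with $\EE x_j=\EE x_j^2=0$,
$\EE|x_j|^2=1$ and $\EE|x_j|^4=\kappa$. For a deterministic matrix ${\bf M}$,
\[
\EE|{\bf x}^*{\bf M}{\bf x}-\tr{\bf M}|^2
=\tr{\bf M}{\bf M}^*+(\kappa-2)\sum_j|M_{jj}|^2\le\kappa\tr{\bf M}{\bf M}^*.
\]
\end{lemma}
\begin{IEEEproof}
The variables $|x_j|^2-1$ and $\bar x_jx_l$ $(j\ne l)$ are pairwise orthogonal
in $L^2$, with squared norms $\kappa-1$ and $1$ respectively.
\end{IEEEproof}

\begin{lemma}\label{lm-stab}
If ${\bf p}$ and ${\bf q}$ have their entries in $[a,a']\subset(0,\infty)$, then
\[
\|{\bf p}-{\bf q}\|_\infty\le\frac{a'}{a\min(\rho,1)}\,
\|\Phi({\bf p})-\Phi({\bf q})\|_\infty .
\]
\end{lemma}
\begin{IEEEproof}
Let $\lambda$ be the largest of all the ratios $p_j/q_j$ and $q_j/p_j$, so that
$\|{\bf p}-{\bf q}\|_\infty\le a'(\lambda-1)$. By symmetry, assume that
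$\lambda=p_i/q_i$. Then $p_ip_j\ge q_iq_j$ for every $j$, whence
$\Phi_i({\bf p})-\Phi_i({\bf q})\ge\rho_i(p_i-q_i)\ge\min(\rho,1)\,a(\lambda-1)$.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{th-clt}--(1)}

Introduce the symmetric matrix ${\bf F}$, its $N\times K$ block ${\bf P}$, and
the $N\times1$ vector ${\bf b}$:
\[
{\bf F}=[m_iS_{ij}m_j]_{i,j\in\II}=
\begin{bmatrix}{\bf 0}&{\bf P}\\{\bf P}^\T&{\bf 0}\end{bmatrix},
\qquad b_n=\sigma_{n0}^2m_n .
\]
The entries of ${\bf F}$ are nonnegative, and \eqref{eq-system}--\eqref{eq-m}
give
\begin{equation}\label{eq-F}
\sum_jF_{ij}=1-\rho_im_i\le1-c .
\end{equation}
Therefore $\|{\bf P}\|=\|{\bf F}\|\le1-c$. By \eqref{eq-system},
${\bs\Delta}^{-1/2}=\diag(m_k)$, and comparing entries shows that
\[
{\bf A}={\bs\Delta}^{-1/2}{\bf P}^\T{\bf P}{\bs\Delta}^{1/2},\qquad
{\bs\Delta}^{-1/2}{\bf g}={\bf P}^\T{\bf b}.
\]
So ${\bf I}-{\bf A}$ is invertible, and
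${\bf g}^\T({\bf I}-{\bf A})^{-1}{\bs\Delta}^{-1}{\bf g}
={\bf b}^\T{\bf P}({\bf I}-{\bf P}^\T{\bf P})^{-1}{\bf P}^\T{\bf b}$. Thus
\begin{equation}\label{eq-theta}
K\Theta_K^2=\sum_{\nu\ge1}{\bf b}^\T({\bf P}{\bf P}^\T)^\nu{\bf b}
+(\kappa-1)\|{\bf b}\|^2
={\bf b}^\T({\bf I}-{\bf P}{\bf P}^\T)^{-1}{\bf b}+(\kappa-2)\|{\bf b}\|^2 .
\end{equation}
As $\|{\bf b}\|^2\le CK$, we get $\Theta_K^2\le C$. All terms of the series are
nonnegative. Keep only the first, and apply \eqref{eq-m} and the
Cauchy--Schwarz inequality:
\[
\Theta_K^2\ge\frac{\|{\bs\Delta}^{-1/2}{\bf g}\|^2+(\kappa-1)\|{\bf b}\|^2}K
\ge c\Big(\frac1{K^2}\tr{\bf D}_0\sum_{k=1}^K{\bf D}_k\Big)^2
+c(\kappa-1)\Big(\frac1K\tr{\bf D}_0\Big)^2 .
\]
By {\bf A3} and {\bf A4}, the right-hand side has a positive lower limit.

\subsection{Proof of Theorem \ref{th-clt}--(2)}

Let ${\bf w}=[W_{10},\ldots,W_{N0}]^\T$ and
${\bf B}=[\sigma_{n0}Q_{nn'}\sigma_{n'0}]_{n,n'=1}^N$. The matrix ${\bf B}$ is
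Hermitian, independent of ${\bf w}$, and $\|{\bf B}\|\le C$. We have
\begin{equation}\label{eq-dec}
\sqrt K(\beta_K-\overline\beta_K)=X+\frac{\tr{\bf D}_0({\bf Q}-{\bf T})}{\sqrt K},
\qquad X=\frac{{\bf w}^*{\bf B}{\bf w}-\tr{\bf B}}{\sqrt K}.
\end{equation}
Step 1 sets up the resolvent identities. Step 2 proves Proposition
\ref{prop-first}, so that the last term of the sum in \eqref{eq-dec} is
$\OO_2(K^{-1/2})$. Step 3 shows that the conditional variance of $X$ given
${\bf Y}$ satisfies
\begin{equation}\label{eq-V}
V:=\frac1K\tr{\bf B}^2+\frac{\kappa-2}K\sum_nB_{nn}^2
=\Theta_K^2+\OO_2(K^{-1/2}).
\end{equation}
Step 4 shows that $X/\Theta_K\to{\cal N}(0,1)$, which proves the theorem.

\medskip
\noindent\emph{Step 1: Deleting one index.}
Consider the matrices indexed by $\II$
\[
{\bf H}=\begin{bmatrix}\rho{\bf I}_N&{\bf Y}\\-{\bf Y}^*&{\bf I}_K\end{bmatrix},
\qquad {\bf G}={\bf H}^{-1}.
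\]
Since $\Re({\bf x}^*{\bf H}{\bf x})\ge\min(\rho,1)\|{\bf x}\|^2$, the inverse
exists and $\|{\bf G}\|\le C$. Its diagonal blocks are the positive definite
matrices ${\bf Q}$ and $({\bf I}+{\bf Y}^*{\bf Y}/\rho)^{-1}$. Let $\Gi$ be
obtained by deleting row and column $i$ of ${\bf H}$, inverting, and padding
with zeros. For the same reasons, $\|\Gi\|\le C$ and the diagonal blocks of
$\Gi$ are positive semidefinite.

Let ${\bf e}_i$ be the $i$th basis vector, and write column $i$ of ${\bf H}$ as
$\rho_i{\bf e}_i+{\bf h}_i$. Row $i$ is then $\rho_i{\bf e}_i^*-{\bf h}_i^*$.
The vector ${\bf h}_i$ is independent of $\Gi$ and is supported on one block.
Its entries are independent, with variances $S_{ij}$. The block inversion
formula reads
\begin{equation}\label{eq-block}
{\bf G}=\Gi+\frac{({\bf e}_i-\Gi{\bf h}_i)({\bf e}_i^*+{\bf h}_i^*\Gi)}{\eta_i},
\qquad \eta_i=\rho_i+{\bf h}_i^*\Gi{\bf h}_i\ \ge\ \rho_i .
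\end{equation}
Let ${\bf R}$ be any deterministic real diagonal matrix with
$\|{\bf R}\|\le\sigma_{\max}^2$, and put
$\alpha_i=R_{ii}-{\bf h}_i^*\Gi{\bf R}\Gi{\bf h}_i$. As row and column $i$ of
$\Gi$ vanish, \eqref{eq-block} gives the three identities
\begin{equation}\label{eq-three}
G_{ii}=\frac1{\eta_i},\qquad
\tr{\bf R}{\bf G}=\tr{\bf R}\Gi+\frac{\alpha_i}{\eta_i},\qquad
[{\bf G}{\bf R}{\bf G}]_{ii}=\frac{\alpha_i}{\eta_i^2}.
\end{equation}

Let $\hat\eta_i$ and $\hat\alpha_i$ be the conditional expectations of $\eta_i$
and $\alpha_i$ given $\Gi$. Then $\hat\eta_i\ge\rho_i$, $|\hat\alpha_i|\le C$,
and
\begin{align}
\eta_i&=\hat\eta_i+\OO_2(K^{-1/2}),&
\hat\eta_i&=\rho_i+\sum_jS_{ij}G_{jj}+\OO(K^{-1}),\label{eq-eta}\\
\alpha_i&=\hat\alpha_i+\OO_2(K^{-1/2}),&
\hat\alpha_i&=R_{ii}-\sum_jS_{ij}[{\bf G}{\bf R}{\bf G}]_{jj}+\OO(K^{-1}).
\label{eq-alpha}
\end{align}
The left estimates are Lemma \ref{lm-quad}, applied given $\Gi$ to matrices of
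size at most $N+K$ and norm $\OO(K^{-1})$. The right estimates are exact
equalities with $\Gi$ in place of ${\bf G}$. The replacement costs $\OO(K^{-1})$
because $S_{ij}\le C/K$, while ${\bf G}-\Gi$ and
${\bf G}{\bf R}{\bf G}-\Gi{\bf R}\Gi$ have bounded norm and rank at most two.

\medskip
\noindent\emph{Step 2: Proof of Proposition \ref{prop-first}.}
The variable $Z_k=\tr{\bf R}{\bf G}^{(k)}+\hat\alpha_k/\hat\eta_k$ does not
involve column $k$ of ${\bf Y}$. By the second identity of \eqref{eq-three},
\[
\tr{\bf R}{\bf G}-Z_k=\frac{\alpha_k-\hat\alpha_k}{\eta_k}
+\frac{\hat\alpha_k(\hat\eta_k-\eta_k)}{\eta_k\hat\eta_k}=\OO_2(K^{-1/2}).
\]
The Efron--Stein inequality therefore gives
\begin{equation}\label{eq-conc}
\tr{\bf R}{\bf G}=\EE\tr{\bf R}{\bf G}+\OO_2(1).
\end{equation}
Set $p_i=\EE G_{ii}$ and $\bar\eta_i=\EE\eta_i$. From \eqref{eq-eta}, and from
\eqref{eq-conc} with ${\bf R}=\diag(KS_{ij};\,j\in\II)$,
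\[
\eta_i=\bar\eta_i+\OO_2(K^{-1/2}),\qquad
\bar\eta_i=\rho_i+\sum_jS_{ij}p_j+\OO(K^{-1}).
\]
By the first identity of \eqref{eq-three}, $p_i=\EE\,\eta_i^{-1}$, so that
\[
0\le p_i\bar\eta_i-1=\EE\,\frac{(\eta_i-\bar\eta_i)^2}{\eta_i\bar\eta_i}
\le\frac CK .
\]
It follows that $c\le p_i\le C$ and $\Phi_i({\bf p})=1+\OO(K^{-1})$. Lemma
\ref{lm-stab} yields $p_i=m_i+\OO(K^{-1})$. Together with \eqref{eq-conc} for
${\bf R}=\diag({\bf D}_0,{\bf 0})$, this proves that
$\tr{\bf D}_0({\bf Q}-{\bf T})=\OO_2(1)$. It also shows that
$\eta_i=1/m_i+\OO_2(K^{-1/2})$. Since $\eta_i\ge\rho_i$, we conclude that
\begin{equation}\label{eq-diag}
G_{ii}=m_i+\OO_2(K^{-1/2}),\qquad i\in\II .
\end{equation}

\medskip
\noindent\emph{Step 3: Proof of \eqref{eq-V}.}
Take ${\bf R}=\diag({\bf D}_0,{\bf 0})$ and put
$z_i=[{\bf G}{\bf R}{\bf G}]_{ii}/m_i$. The third identity of \eqref{eq-three},
with \eqref{eq-alpha} and \eqref{eq-diag}, gives
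\[
z_i=\frac{\alpha_iG_{ii}^2}{m_i}=m_i\hat\alpha_i+\OO_2(K^{-1/2})
=m_iR_{ii}-\sum_jF_{ij}z_j+\OO_2(K^{-1/2}).
\]
Thus $({\bf I}+{\bf F}){\bf z}=[{\bf b}^\T\ {\bf 0}]^\T$ up to an error
$\OO_2(K^{-1/2})$ in each entry. By \eqref{eq-F}, the deterministic matrix
$({\bf I}+{\bf F})^{-1}$ has absolute row sums at most $C$. Its upper left block
is $({\bf I}-{\bf P}{\bf P}^\T)^{-1}$. The triangle inequality in $L^2$ then
gives $z_n=[({\bf I}-{\bf P}{\bf P}^\T)^{-1}{\bf b}]_n+\OO_2(K^{-1/2})$. As
$m_nz_n=[{\bf Q}{\bf D}_0{\bf Q}]_{nn}$, we obtain
\[
\frac1K\tr{\bf B}^2=\frac1K\sum_nb_nz_n
=\frac1K{\bf b}^\T({\bf I}-{\bf P}{\bf P}^\T)^{-1}{\bf b}+\OO_2(K^{-1/2}).
\]
Moreover, $B_{nn}^2=b_n^2+\OO_2(K^{-1/2})$ by \eqref{eq-diag}. Comparison with
\eqref{eq-theta} proves \eqref{eq-V}.

\medskip
\noindent\emph{Step 4: The Gaussian law.}
Let ${\bf B}_\circ$ be ${\bf B}$ with its diagonal set to zero, so that
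$\|{\bf B}_\circ\|\le C$. Let ${\bf u}={\bf B}_\circ{\bf w}$, and denote by
$\EE_n$ integration with respect to $w_n$ alone. Define
\[
a_n=B_{nn}(|w_n|^2-1),\qquad \tau_n=\Re(\bar w_nu_n),\qquad
\xi_n=\frac{a_n+\tau_n}{\sqrt K},\qquad
\delta_n=\frac{a_n+2\tau_n}{\sqrt K}.
\]
Then $X=\sum_n\xi_n$. Neither $u_n$ nor $X-\delta_n$ involves $w_n$, and
$\EE_n\xi_n=0$. Given ${\bf Y}$, $|u_n|^2$ is a quadratic form in ${\bf w}$ with
a matrix of rank at most one and bounded norm, so $\EE|u_n|^4\le C$ by Lemma
\ref{lm-quad}. Hence $\EE|\xi_n|^3+\EE|\delta_n|^3\le CK^{-3/2}$.

Put $v_n=\EE_n[\xi_n\delta_n]$ and $\mu=\EE[\bar w_1|w_1|^2]$. Since
$\EE w_n^2=0$, we have $\EE_n\tau_n^2=|u_n|^2/2$, and so
\begin{equation}\label{eq-vn}
Kv_n=(\kappa-1)B_{nn}^2+|u_n|^2+3\,\Re(\mu B_{nn}u_n).
\end{equation}
Sum over $n$ and condition on ${\bf Y}$. The quadratic form
$\sum_n|u_n|^2={\bf w}^*{\bf B}_\circ^2{\bf w}$ has mean
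$\tr{\bf B}^2-\sum_nB_{nn}^2$ and variance $\OO(K)$, by Lemma \ref{lm-quad}.
The linear form $\sum_nB_{nn}u_n$ is centered, with variance at most
$\|{\bf B}_\circ\|^2\sum_nB_{nn}^2=\OO(K)$. With \eqref{eq-V}, this gives
\begin{equation}\label{eq-sumv}
\sum_nv_n=V+\OO_2(K^{-1/2})=\Theta_K^2+\OO_2(K^{-1/2}).
\end{equation}

Let $f$ be a function whose derivative is bounded by $L$ and $L$-Lipschitz.
By Taylor's formula,
\begin{align}
\EE[\xi_nf(X)]&=\EE\big[\xi_n\big(f(X)-f(X-\delta_n)\big)\big]\nonumber\\
&=\EE[v_nf'(X-\delta_n)]+\OO\big(L\,\EE|\xi_n|\delta_n^2\big)\nonumber\\
&=\EE[v_nf'(X)]+\OO\big(L\,\EE|\xi_n|\delta_n^2+L\,\EE|v_n\delta_n|\big).
\label{eq-taylor}
\end{align}
The error is $\OO(LK^{-3/2})$ by the H\"older and Jensen inequalities. Summing
over $n$ and using \eqref{eq-sumv},
\begin{equation}\label{eq-stein}
\EE[Xf(X)]=\Theta_K^2\,\EE f'(X)+\OO(LK^{-1/2}).
\end{equation}
For $f(x)=e^{\imath tx}$, this says that $\varphi(t)=\EE e^{\imath tX}$
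satisfies $|\varphi'(t)+\Theta_K^2t\varphi(t)|\le C(|t|+t^2)K^{-1/2}$.
Integrating the derivative of $e^{\Theta_K^2t^2/2}\varphi(t)$ from $0$ to $t$,
we get
\[
\big|\varphi(t)-e^{-\Theta_K^2t^2/2}\big|\le C(t^2+|t|^3)K^{-1/2}.
\]
Replace $t$ with $t/\Theta_K$. As $\liminf_K\Theta_K>0$, L\'evy's theorem shows
that $X/\Theta_K\to{\cal N}(0,1)$. By \eqref{eq-dec} and Proposition
\ref{prop-first}, Theorem \ref{th-clt} is proved. \hfill$\blacksquare$

\appendix

\subsection{Proof of Remark \ref{rem-rate}}
By \eqref{eq-dec} and Proposition \ref{prop-first},
$\sqrt K(\beta_K-\overline\beta_K)=X+\OO_2(K^{-1/2})$. Since $\EE X^2=\EE V$,
the first claim follows from \eqref{eq-V}. For the second, let $Z$ be standard
normal and let $h$ be $1$-Lipschitz. Stein's equation
$\psi'(x)-x\psi(x)=h(x)-\EE h(Z)$ has a solution whose derivative is bounded by
$1$ and $2$-Lipschitz \cite[Lemma 2.4]{CGS}. Applying \eqref{eq-stein} to
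$f(x)=\psi(x/\Theta_K)$ gives
$|\EE h(X/\Theta_K)-\EE h(Z)|\le C(\Theta_K^{-2}+\Theta_K^{-3})K^{-1/2}$. The
remaining term of \eqref{eq-dec} adds at most $C\Theta_K^{-1}K^{-1/2}$.

\subsection{Proof of Remark \ref{rem-moments}}
Moments beyond the fourth were used only to bound the error in
\eqref{eq-taylor}. Assume only that $\kappa<\infty$. By \eqref{eq-vn},
$v_n=\OO_2(K^{-1})$, and $\delta_n=\OO_2(K^{-1/2})$, so we still have
$\EE|v_n\delta_n|\le CK^{-3/2}$. The Taylor remainder of $f$ is at most
$2L|\delta_n|\min(1,|\delta_n|)$. With $\zeta_n=|a_n|+2|\tau_n|$, its total
contribution is therefore at most
\[
CL\max_n\EE\big[\zeta_n^2\min(1,\zeta_n/\sqrt K)\big].
\]
Now $\zeta_n^2\le C(1+|w_n|^4)+C|w_nu_n|^2$. The first term has a fixed
integrable law, and the second is bounded in $L^2$ because $w_n$ and $u_n$ are
independent. The $\zeta_n^2$ are thus uniformly integrable, and the maximum
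tends to zero. So \eqref{eq-stein} holds with error $L\cdot o(1)$, which
suffices for the end of Step 4.

\subsection{Proof of Remark \ref{rem-sep}}
Here $P_{nk}=\frac\rho K(d_nt_n)(\tilde d_k\tilde t_k)$ and
$b_n=\tilde d_0d_nt_n$. Hence
${\bf P}{\bf P}^\T{\bf b}=\rho^2\gamma\tilde\gamma\,{\bf b}$ and
$\|{\bf b}\|^2=K\tilde d_0^2\gamma$, and the series in \eqref{eq-theta} is
geometric.

\end{document}
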